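# On the conjugate radius of open manifolds with variable lower Ricci bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen conjectured that a complete non-compact $n$-manifold with scalar curvature at least $n(n-1)$ has conjugate radius strictly less than $\pi$. We prove this in all dimensions $n\ge3$, with a uniform gap, if the Ricci curvature is bounded below by an arbitrary constant and the bottom of the spectrum is small. Under subexponential volume growth the lower Ricci bound may be an unbounded function that is controlled only in the mean. The conjecture without additional hypotheses is not settled here.

## 1. Introduction

A classical theorem of Green [Gre] says that a closed $n$-manifold with mean scalar curvature at least $n(n-1)$ has conjugate radius $\operatorname{conj}(M)\le\pi$, with equality only in constant curvature. The proof averages the index form over the unit tangent bundle.

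On an *open* manifold, that is, a complete, connected and non-compact one, no such average is available in general. Nevertheless a better bound is expected. For open manifolds with $\operatorname{Scal}\ge n(n-1)$, Shen [Sh] conjectured that
$$\operatorname{conj}(M)<\pi ,$$
and Gromov [Gro] conjectured that the optimal bound is $\pi\sqrt{(n-2)/n}$.

The non-strict inequality $\operatorname{conj}(M)\le\pi$ was proved by Shen when the Ricci curvature is bounded below and the volume growth is subexponential. Zhu [Zh] proved it for $\operatorname{Ric}\ge0$, and Ge and Zhang [GZ] proved it when the bottom of the spectrum $\lambda_0(M)$ vanishes. Manifolds of finite volume, including the equality case, are treated in [Kw, GZ]. In dimension three Shen's conjecture is a theorem of Ge and Li [GL], and Gromov's bound is obtained in [X]. In all dimensions C. Li [Li] proved Gromov's bound for $\operatorname{Ric}\ge0$. His argument uses the sign of the Ricci tensor to produce an almost parallel vector field.

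In this article we prove the strict inequality without a sign condition. Fix $o\in M$ and put $B_r=B_r(o)$ and $V(r)=\operatorname{vol}B_r$.

**Theorem 1.1.** *For each $n\ge3$ there are constants $A=A(n)$ and $c_0=c_0(n)>0$ with the following property. Let $M^n$ be open with $\operatorname{Scal}\ge n(n-1)$ and $\operatorname{Ric}\ge-(n-1)\kappa$, where $\kappa:M\to[0,\infty)$ is continuous.*

**(a)** *If $\kappa=k$ is constant, there is $\delta=\delta(n,k)>0$ such that $\lambda_0(M)\le\delta$ implies $\operatorname{conj}(M)\le\pi-\delta$.*

**(b)** *If*
$$\liminf_{r\to\infty}\frac{\log V(r)}r=0\qquad\text{and}\qquad\limsup_{r\to\infty}\frac1{V(r)}\int_{B_r}e^{A\sqrt\kappa}\le\Lambda<\infty,\tag{1}$$
*then $\operatorname{conj}(M)\le\pi-c_0/\Lambda$.*

**(c)** *If $\log V(r)=O(r^\alpha)$ for some $\alpha\in(0,1)$ and $\max_{\bar B_r}\kappa=o(\log^2r)$, then $\operatorname{conj}(M)<\pi$.*

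In particular, Shen's conjecture holds for all open manifolds with a lower Ricci bound and subexponential volume growth, for which he obtained the non-strict inequality. We fall short of the full conjecture, since we restrict both the growth of $M$ and its negative Ricci curvature. We also do not reach Gromov's constant.

The idea is to keep the remainder in Green's argument. By Picone's identity for the Jacobi equation, this remainder measures how far the Jacobi fields are from those of the round sphere. If it is small in the mean, most geodesics from a suitable point refocus infinitesimally near time $\pi$. The function $\kappa$ is needed only to control the remaining geodesics. Morrey's inequality then shows that all geodesics from this point refocus, and this forces $M$ to close up.

Estimates for Jacobi fields under lower bounds for the Ricci curvature and the conjugate radius go back to Dai and Wei [DW]; compare also Anderson and Cheeger [AC]. Building a covering space from two tangent balls is an idea from the classical sphere theorem of Rauch [Ra].

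Besides Theorem 1.1, the results of this article are:

* A local criterion for compactness, in which both curvature hypotheses are integral conditions (Theorem 5.1).
* A version of (b) in which the scalar curvature and the conjugate radius are considered only at infinity (Corollary 6.2).

Section 2 fixes notation. In Section 3 we estimate Jacobi fields by the remainder in Picone's identity, and in Section 4 we show that refocusing implies compactness. Section 5 contains the local criterion and Section 6 its consequences.

## 2. Preliminaries

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge3$ without boundary. We write $\operatorname{conj}(x)$ for the infimum of the first conjugate times along unit speed geodesics from $x$, and $\operatorname{conj}(M)=\inf_x\operatorname{conj}(x)$. For $\Omega\subset M$ we put $\Omega_r=\{x:d(x,\Omega)\le r\}$.

The Liouville measure $\mu$ on the unit tangent bundle $SM$ is normalized so that each fibre has mass one. Thus $\mu(S\Omega)=\operatorname{vol}\Omega$. It is invariant under the geodesic flow $\phi_t$.

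For $v\in SM$ let $\gamma_v$ be the geodesic with initial velocity $v$. We identify $\dot\gamma_v(t)^\perp$ with $v^\perp$ by parallel transport. Let $Y_v(t)$ be the solution of the matrix Jacobi equation with $Y_v(0)=0$ and $Y_v'(0)=\mathrm{Id}$. If $\operatorname{conj}(\gamma_v(0))\ge\pi$, then $U_v=Y_v'Y_v^{-1}$ is defined and symmetric on $(0,\pi)$, and
$$(\operatorname{tr}U_v)'+|U_v|^2+\operatorname{Ric}(\dot\gamma_v,\dot\gamma_v)=0.\tag{2}$$
For matrices, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ is the operator norm.

If $\operatorname{conj}(x)\ge\pi$, let $Z_x$ be the ball $\{z\in T_xM:|z|<\pi\}$ with the metric pulled back by $\exp_x$. By the Gauss lemma, $z\mapsto|z|$ is $1$-Lipschitz on $Z_x$. Hence a path in $M$ that starts at $\exp_xz$ and has length less than $\pi-|z|$ lifts to $Z_x$ with initial point $z$.

We use two standard facts about local diffeomorphisms. Two continuous lifts of a map on a connected space coincide if they agree at one point. If every path in a continuous family lifts, with continuously varying initial points, then the lifts form a continuous family.

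**Lemma 2.1.** *Let $\operatorname{conj}(x)\ge\pi$, and let $\sigma:[0,1]\to Z_x$ be a unit speed geodesic with $|\sigma(0)|\le\frac1{10}$. Assume that $y=\exp_x\sigma(0)$ satisfies $\operatorname{conj}(y)\ge\pi$. Then $|\sigma(1)|\ge\frac9{10}$.*

*Proof.* For $z\in Z_x$ with $|z|\le2$, consider the radial path from $\sigma(0)$ to $0$ followed by the radial path from $0$ to $z$. Its projection to $M$ lifts to $Z_y$ with initial point $0$. Let $\Phi(z)$ be the endpoint of the lift. Then $\Phi$ is continuous, and
$$\exp_y\circ\,\Phi=\exp_x,\qquad\Phi(\sigma(0))=0,\qquad|\Phi(z)|\le\tfrac1{10}+|z|.$$
Therefore $\Phi\circ\sigma$ is a radial geodesic of $Z_y$, and $1=|\Phi(\sigma(1))|\le\frac1{10}+|\sigma(1)|$. ∎

## 3. The defect of a geodesic

**Definition 3.1.** Let $v\in S_xM$ with $\operatorname{conj}(x)\ge\pi$. The *defect* of $v$ is
$$D(v)=\int_0^\pi\sin^2t\,\big|U_v(t)-\cot t\,\mathrm{Id}\big|^2\,dt .$$
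For any $v\in SM$ and any Lipschitz function $\psi$ on $[0,\pi]$ with $\psi(0)=\psi(\pi)=0$ we put
$$I_v(\psi)=\int_0^\pi\Big((n-1)\psi'^2-\operatorname{Ric}(\dot\gamma_v,\dot\gamma_v)\,\psi^2\Big)\,dt .$$

**Lemma 3.2.** *If $v\in S_xM$ and $\operatorname{conj}(x)\ge\pi$, then $I_v(\psi)\ge0$ for all such $\psi$, and $D(v)\le I_v(\sin)$. If moreover $\operatorname{Ric}\ge-(n-1)\kappa$ with $\kappa\ge0$, then*
$$D(v)\le(n-1)\Big(\frac\pi2+\int_0^\pi\kappa(\gamma_v(t))\,dt\Big).\tag{3}$$

*Proof.* Equation (2) gives Picone's identity
$$(n-1)\psi'^2-\operatorname{Ric}(\dot\gamma_v,\dot\gamma_v)\,\psi^2=|\psi'\,\mathrm{Id}-\psi U_v|^2+(\psi^2\operatorname{tr}U_v)' .$$
So $I_v(\psi)=\int_0^\pi|\psi'\,\mathrm{Id}-\psi U_v|^2$ if $\psi$ has compact support in $(0,\pi)$. For general $\psi$, approximation in $H_0^1$ and Fatou's lemma give the inequality "$\ge$". This proves the first two claims. The choice $\psi=\sin$ also gives (3). ∎

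The weight in $D(v)$ vanishes at $t=0$. To control $Y_v$ near $t=0$ we use a second segment that starts earlier.

**Proposition 3.3.** *Assume that $\operatorname{conj}\ge\pi$ at $\gamma_v(0)$ and at $\gamma_v(-1)$, and put $E(v)=D(v)+D(\phi_{-1}v)$. Then for $0<\tau\le1$,*
$$\|Y_v(\pi-\tau)\|\le\tau\exp\Big(6\sqrt{E(v)/\tau}\,\Big).$$

*Proof.* **1.** Let $P$ be the Jacobi matrix along $\gamma_v$ with $P(-1)=0$ and $P(0)=\mathrm{Id}$. It is invertible on $[0,1]$, and $W=P'P^{-1}=U_{\phi_{-1}v}(\,\cdot+1)$ is symmetric. Reduction of order gives
$$Y_v(1)=P(1)\int_0^1\big(P(t)^TP(t)\big)^{-1}dt .$$
Let $p(t)=\sin(t+1)/\sin1$. The matrix $Q=P/p$ satisfies $Q(0)=\mathrm{Id}$ and $Q'=(W-\cot(t+1)\,\mathrm{Id})\,Q$. By Gronwall's lemma, $\|Q^{\pm1}\|\le e^\beta$ on $[0,1]$, where
$$\beta=\int_0^1|W-\cot(t+1)\,\mathrm{Id}|\,dt\le\frac{\sqrt{D(\phi_{-1}v)}}{\sin1}.$$
Since $p(1)\int_0^1p^{-2}\,dt=\sin1$ and $3/\sin1<4$, we obtain
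$$\|Y_v(1)\|\le e^{3\beta}\sin1\le e^{4\sqrt{E(v)}}\sin1 .$$

**2.** The matrix $\hat Y=Y_v/\sin t$ satisfies $\hat Y'=(U_v-\cot t\,\mathrm{Id})\,\hat Y$. By the Cauchy–Schwarz inequality,
$$\int_1^{\pi-\tau}|U_v-\cot t\,\mathrm{Id}|\,dt\le\sqrt{D(v)(\cot1+\cot\tau)}\le\sqrt{2E(v)/\tau}.$$
Hence
$$\|Y_v(\pi-\tau)\|\le\sin\tau\cdot\exp\Big(4\sqrt{E(v)}+\sqrt{2E(v)/\tau}\,\Big),$$
and the claim follows. ∎

## 4. Refocusing and compactness

Norms on $S^{n-1}$ are taken with respect to the normalized measure, and $\|dh\|_{L^n}$ denotes the $L^n$-norm of the operator norm of $dh$.

**Lemma 4.1.** *There is $\eta=\eta(n)\in(0,1)$ with the following property. Let $h:S^{n-1}\to M$ be smooth with $\|dh\|_{L^n}\le\eta$, and let $q=h(v_0)$ satisfy $\operatorname{conj}(q)\ge\pi$. Then there is a smooth map $\iota:S^{n-1}\to Z_q$ with $\exp_q\circ\,\iota=h$ and $|\iota|\le\frac1{10}$.*

*Proof.* **1.** Let $B$ be the closed unit ball of $\mathbb R^{n-1}$. By Morrey's inequality and scaling, there is $C=C(n)$ such that
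$$\operatorname{osc}_{B'}f\le C\|\nabla f\|_{L^n(B')}$$
for all closed balls $B'\subset B$ and all Lipschitz functions $f$ on $B'$.

Let $H:B\to M$ be smooth, and put $\omega=C\|dH\|_{L^n(B)}$. Let $x_0\in B$ and $z_0\in Z_q$ satisfy $\exp_qz_0=H(x_0)$ and $|z_0|+\omega\le1$. We claim that $H$ has a lift $\tilde H$ with $\tilde H(x_0)=z_0$ and $|\tilde H|\le|z_0|+\omega$.

Put $B^s=x_0+s(B-x_0)$ for $s\in[0,1]$, and suppose that the lift exists on $B^s$. This is trivially the case for $s=0$. Since $|\nabla|\tilde H||\le\|dH\|$ almost everywhere, we have $|\tilde H|\le|z_0|+\omega\le1$ on $B^s$. The lifts of the segments issuing from $x_0$ can therefore be continued by any length less than $\pi-1$. So $\tilde H$ extends to $B^{\min\{s+s_0,1\}}$, where $s_0>0$ depends only on the Lipschitz constant of $H$. Finitely many such steps prove the claim.

**2.** Cover $S^{n-1}$ by the two closed caps of radius $2\pi/3$ about $\pm v_0$, and identify each of them with $B$ by a fixed diffeomorphism. If $\eta$ is small, then $\omega\le\frac1{20}$ on both caps.

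Lift $h$ on the first cap with $\iota(v_0)=0$. Then lift it on the second cap, starting from the value already obtained at one point of the equator. The intersection of the caps is connected because $n\ge3$. Hence the two lifts agree there, and $|\iota|\le\frac1{10}$. ∎

**Proposition 4.2.** *Let $p\in M$ and $T\in[2,\pi)$. Assume that $\operatorname{conj}(x)\ge\pi$ whenever $d(p,x)\le\pi$, and that*
$$\int_{S_pM}\|Y_v(T)\|^n\,dv\le\eta^n .$$
*Then $M$ is compact, and its universal cover is homeomorphic to $S^n$.*

*Proof.* **1.** The map $h(v)=\gamma_v(T)$ has differential $Y_v(T)$ at $v$. Let $q$ and $\iota$ be as in Lemma 4.1. For each $v\in S_pM$, lift $\gamma_v|_{[T-1,T]}$ to $Z_q$ with terminal point $\iota(v)$. This defines a continuous map
$$\Psi:\mathcal A=\{w\in Z_p:T-1\le|w|\le T\}\to Z_q$$
with $\exp_q\circ\,\Psi=\exp_p$. In particular $\Psi$ is a local diffeomorphism in the interior of $\mathcal A$. On the outer boundary of $\mathcal A$ we have $|\Psi|\le\frac1{10}$. On the inner boundary we have $|\Psi|\ge\frac9{10}$ by Lemma 2.1.

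**2.** It follows that
$$N_0=\{|w|\le T-1\}\cup\{w\in\mathcal A:|\Psi(w)|\ge\tfrac12\}$$
is a compact smooth domain in $Z_p$ with boundary $\Sigma=\{|\Psi|=\frac12\}$. The restriction of $\Psi$ to $\Sigma$ is a local diffeomorphism from a compact manifold to the simply connected sphere $\{|z|=\frac12\}\subset Z_q$. Hence it is a diffeomorphism on each component of $\Sigma$.

Consequently $\Psi$ maps a two-sided neighbourhood of each component diffeomorphically onto a neighbourhood of this sphere. Under this map $N_0$ corresponds to the side $|z|\ge\frac12$.

Attach to each component of $\Sigma$ a copy of the ball $\{|z|\le\frac12\}\subset Z_q$ by means of $\Psi$. The result is a closed smooth manifold $N$. The maps $\exp_p$ on $N_0$ and $\exp_q$ on the attached balls fit together to a local diffeomorphism $N\to M$. Since $N$ is closed and $M$ is connected, every component of $N$ covers $M$. So $M$ is compact.

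**3.** A component of $N_0$ is a compact connected domain in $T_pM\cup\{\infty\}\cong S^n$ bounded by smoothly embedded $(n-1)$-spheres. By the generalized Schoenflies theorem [Br], each of these spheres bounds a topological ball on either side. Extending the gluing maps radially over the balls, we see that the corresponding component of $N$ is homeomorphic to $S^n$. ∎

## 5. A local criterion for compactness

**Theorem 5.1.** *For each $n\ge3$ there are $A=A(n)\ge1$ and $c=c(n)\in(0,1)$ with the following property. Let $\operatorname{Ric}\ge-(n-1)\kappa$ with $\kappa\ge0$ continuous, and let $\Omega\subset M$ be a bounded Borel set of positive volume. Assume that*

1. *$\operatorname{conj}(x)\ge\pi$ for all $x\in\Omega_{10}$;*
2. $\displaystyle\operatorname{vol}(\Omega_6\setminus\Omega_5)+\int_{\Omega_6}\big(n(n-1)-\operatorname{Scal}\big)_+\le\varepsilon\operatorname{vol}\Omega$;
3. $\displaystyle\int_{\Omega_5}e^{A\sqrt\kappa}\le\Lambda\operatorname{vol}\Omega$.

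*If $\varepsilon\Lambda\le c$, then $M$ is compact and its universal cover is homeomorphic to $S^n$.*

*Proof.* With $\eta$ from Lemma 4.1, put
$$\tau=\frac\eta3,\qquad b=\frac6{\sqrt\tau},\qquad A=6n^{3/2}b,\qquad c=\frac{e^{-A}}{\pi b^2}.$$
We write $\langle\cdot\rangle$ for the mean value over $S\Omega$ with respect to $\mu$.

**1.** *We show that $\langle E\rangle\le\pi\varepsilon$.* This step is Green's averaging with a cut-off function, as in [GZ]. Let
$$u=\min\{1,(6-d(\cdot,\Omega))_+\},\qquad\psi_v(t)=u(\gamma_v(t))\sin t .$$
If $\psi_v$ does not vanish identically on $[0,\pi]$, then $v\in S\Omega_{10}$. Hence $I_v(\psi_v)\ge0$ for all $v\in SM$ by Lemma 3.2. If $v\in S\Omega_1$, then $\psi_v=\sin$, and so $D(v)\le I_v(\psi_v)$.

We now integrate $I_v(\psi_v)$ over $SM$ and use the invariance of $\mu$. The mixed term in $\psi_v'^2$ contributes a multiple of $\int_0^\pi\sin t\cos t\,dt=0$. The fibre means of $du(v)^2$ and $\operatorname{Ric}(v,v)$ are $|\nabla u|^2/n$ and $\operatorname{Scal}/n$. Therefore
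$$\int_{S\Omega_1}D\,d\mu\le\int_{SM}I_v(\psi_v)\,d\mu=\frac\pi{2n}\int_M\Big((n-1)|\nabla u|^2+\big(n(n-1)-\operatorname{Scal}\big)u^2\Big).$$
By hypothesis 2, the right-hand side is at most $\frac{\pi\varepsilon}2\operatorname{vol}\Omega$. Both $S\Omega$ and $\phi_{-1}(S\Omega)$ lie in $S\Omega_1$, and the claim follows.

**2.** *We show that $\langle e^{2nb\sqrt E}\rangle\le e^A\Lambda$.* For $v\in S\Omega$ let $K(v)$ be the mean value of $\kappa\circ\gamma_v$ over $[-1,\pi]$. By (3),
$$E(v)\le(n-1)\big(\pi+2(\pi+1)K(v)\big)\le9n\,(1+K(v)).$$
Since $A\ge1$, the function $x\mapsto e^{A\sqrt{1+x}}$ is convex on $[0,\infty)$. Jensen's inequality gives
$$e^{2nb\sqrt{E(v)}}\le e^{A\sqrt{1+K(v)}}\le\frac{e^A}{\pi+1}\int_{-1}^\pi e^{A\sqrt{\kappa(\gamma_v(t))}}\,dt .$$
We integrate over $S\Omega$ and use that $\phi_t(S\Omega)\subset S\Omega_5$ for $t\in[-1,\pi]$. The claim then follows from hypothesis 3.

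**3.** Let $T=\pi-\tau$. By Proposition 3.3 we have $\|Y_v(T)\|\le\tau e^{b\sqrt{E(v)}}$ on $S\Omega$. Split $S\Omega$ into the sets $\{b^2E\le1\}$ and $\{b^2E>1\}$. By step 1 and Markov's inequality, the second set has relative measure at most $\pi b^2\varepsilon$. The Cauchy–Schwarz inequality and step 2 yield
$$\big\langle\|Y_v(T)\|^n\big\rangle\le\tau^n\Big(e^n+\big(e^A\Lambda\cdot\pi b^2\varepsilon\big)^{1/2}\Big)\le\tau^n(e^n+1)\le(3\tau)^n=\eta^n .$$
Hence some $p\in\Omega$ satisfies the assumptions of Proposition 4.2. ∎

## 6. Geometric consequences

We first pass from a small bottom of the spectrum to a set with a thin neighbourhood. The argument is standard, and we include it for completeness.

**Lemma 6.1.** *Let $\operatorname{Ric}\ge-(n-1)k$ with a constant $k\ge0$, and let $\lambda>\lambda_0(M)$. Then there is a bounded Borel set $\Omega$ of positive volume such that*
$$\operatorname{vol}\Omega_6\le\big(1+C(n,k)\sqrt\lambda\,\big)\operatorname{vol}\Omega .$$

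*Proof.* Below, $C$ denotes constants that depend only on $n$ and $k$. By the Bishop–Gromov inequality, intersecting balls with radii between $1$ and $16$ have volumes that agree up to a factor $C$. By the local Poincaré inequality [Bu],
$$\int_{B_8(x)}|f-f_{B_8(x)}|\le C\int_{B_{16}(x)}|\nabla f|$$
for smooth $f$, where $f_B$ is the mean value of $f$ over $B$.

Choose $0\ne w\in C_c^\infty(M)$ with $\int|\nabla w|^2\le\lambda\int w^2$, and put $f=w^2$. Then $\int|\nabla f|\le2\sqrt\lambda\int f$. Let
$$F(x)=f_{B_1(x)},\qquad F^*(x)=\sup_{B_7(x)}F .$$
The two facts above give $F^*(x)-F(x)\le C\,|\nabla f|_{B_{16}(x)}$. Fubini's theorem and the comparability of volumes then yield
$$\int(F^*-F)\le C\int|\nabla f|\le C\sqrt\lambda\int F .$$
By the layer cake formula there is $t>0$ such that $\Omega=\{F>t\}$ has positive volume and
$$\operatorname{vol}\{F^*>t\}\le(1+C\sqrt\lambda)\operatorname{vol}\Omega .$$
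This set is bounded, and $\Omega_6\subset\{F^*>t\}$. ∎

**Proof of Theorem 1.1.** Let $A$ and $c$ be as in Theorem 5.1. In each case we derive a contradiction by showing that $M$ is compact.

For (a) and (b) we first rescale. Suppose that $\operatorname{conj}(M)>\pi-\delta$ for some $\delta\in(0,1)$, and multiply all lengths by $\pi/(\pi-\delta)$. The new metric satisfies
$$\operatorname{conj}(M)\ge\pi,\qquad\big(n(n-1)-\operatorname{Scal}\big)_+\le n^2\delta,\qquad\operatorname{Ric}\ge-(n-1)\kappa .$$
The rescaling does not increase $\lambda_0$, and it preserves (1).

(a) Apply Lemma 6.1 with $\lambda=2\delta$. If $\delta$ is small, then $\operatorname{vol}\Omega_6\le2\operatorname{vol}\Omega$. Hypotheses 1–3 of Theorem 5.1 then hold with
$$\varepsilon=C(n,k)\sqrt{2\delta}+2n^2\delta,\qquad\Lambda=2e^{A\sqrt k}.$$
We have $\varepsilon\Lambda\le c$ if $\delta=\delta(n,k)$ is small enough.

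(b) There are radii $r_i\to\infty$ with $V(r_i+7)/V(r_i)\to1$, since otherwise $V$ would grow at least exponentially. Take $\Omega=B_{r_i}$ with $i$ large. Then hypotheses 1–3 hold with $\varepsilon=2n^2\delta$ and with $2\Lambda$ in place of $\Lambda$. Note that $\Lambda\ge1$. So we may take $\delta=c_0/\Lambda$ with $c_0=c/(4n^2)$.

(c) Suppose that $\operatorname{conj}(M)\ge\pi$. There are a constant $C$ and radii $r_i\to\infty$ with
$$V(r_i+7)\le(1+Cr_i^{\alpha-1})\,V(r_i).$$
Indeed, if this failed for every $C$ at all large radii, summation would give $r^{-\alpha}\log V(r)\to\infty$.

For $\Omega=B_{r_i}$, hypotheses 1–3 hold with $\varepsilon_i=Cr_i^{\alpha-1}$ and $\Lambda_i=r_i^{o(1)}$. Since $\varepsilon_i\Lambda_i\to0$, Theorem 5.1 applies for large $i$. ∎

**Corollary 6.2.** *Let $M^n$ be open and of infinite volume. Assume that $\operatorname{Ric}\ge-(n-1)\kappa$ with $\kappa\ge0$ continuous, that (1) holds, and that $\liminf_{x\to\infty}\operatorname{Scal}(x)\ge n(n-1)$. Then*
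$$\liminf_{x\to\infty}\operatorname{conj}(x)\le\pi-c_0/\Lambda .$$

*Proof.* Suppose not, and rescale as above with $\delta=c_0/\Lambda$. Since $(1-\delta/\pi)^2>1-\delta$, there is $r_0$ such that
$$\operatorname{conj}\ge\pi\qquad\text{and}\qquad n(n-1)-\operatorname{Scal}\le n^2\delta$$
outside $B_{r_0}$.

Take $\Omega=B_{r_i}\setminus B_{r_0+11}$, with $r_i$ as in the proof of (b). Then $\Omega_{10}$ does not meet $B_{r_0}$, and
$$\Omega_6\setminus\Omega\subset B_{r_0+11}\cup(B_{r_i+7}\setminus B_{r_i}).$$
Because $V(r_i)\to\infty$, we have $\operatorname{vol}\Omega/V(r_i+7)\to1$. Hence Theorem 5.1 applies exactly as in (b) and shows that $M$ is compact, a contradiction. ∎

**Remark 6.3.** Each of the two additional hypotheses has a single role in the proof of Theorem 5.1. The growth condition makes the cut-off error in step 1 small. The function $\kappa$ is used in step 2, where it prevents a small set of directions from carrying very large Jacobi fields. A proof of the full conjecture along these lines would need substitutes for both.
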